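\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{introtheorem}{Theorem}

\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\scC}{\mathscr C}
\newcommand{\scF}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\mathsf{MA}\exists\R^0}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\sucR}{\mathsf{succ}\text{-}\exists\R}

\title{The Exact Complexity of Planar Convex Neural Codes}
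\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A neural code is planar convex if it is the intersection pattern of convex sets in the plane. Kunin, Lienkaemper and Rosen used oriented matroids to show that recognizing such codes is $\exists\R$-hard, and Bukh and Jeffs showed that it is decidable. We determine the complexity exactly. For open sets and for closed sets alike, the problem is polynomial-time equivalent to deciding sentences in which existential quantifiers over $\R$ alternate freely with universal quantifiers over $\{0,1\}$. In the open case, the hard instances are either realizable by polygons or non-convex in every dimension.

The same construction gives codes of size polynomial in $n$ which lie below representable oriented matroids, but only below ones that have at least $2^n$ elements and need a field of degree at least $2^{2^n}$.
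\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A neural code on $n$ neurons is a family $\scC$ of subsets of $[n]=\{1,\dots,n\}$, called codewords. The standard example comes from place cells. Neuron $i$ fires while an animal is in a region $U_i$, and a codeword is the set of neurons firing at some location. Observed regions are roughly convex, which leads to the question of which codes arise from convex sets \cite{CIVY}. For an animal moving on a floor these sets lie in the plane, and that is the case we study.

Convex codes on a line can be recognized efficiently \cite{RZ}. In the plane, Kunin, Lienkaemper and Rosen \cite{KLR} encoded the representability of rank three oriented matroids by codes, and so proved that convexity is NP-hard and $\exists\R$-hard. They also showed that the codes realizable by interiors of polytopes are the minors of codes of representable oriented matroids. Bukh and Jeffs \cite{BJ} then proved that planar convexity is decidable, because a planar convex code has a realization by polygons with $2^{O(n\log n)}$ vertices. Their lower bound on the number of vertices is $|\scC|/8n$, which is less than the length of the input. These results leave room for anything from $\exists\R$-completeness to exponential space.

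We close this gap. Call a prenex sentence in the language of ordered rings \emph{mixed} if its existential quantifiers range over $\R$ and its universal quantifiers range over $\{0,1\}$. Any number of alternations is allowed. Let $\MA$ be the class of languages that reduce in polynomial time to the truth of mixed sentences. This is the constant-free Boolean counterpart of the class $\mathsf{MA}\exists\R$ of real complexity theory \cite{CB,BM}, just as $\exists\R$ is the counterpart of $\mathsf{NP}_\R$.

\begin{introtheorem}\label{thm:complete}
Deciding whether a code, given as a list of codewords, is planar open convex is $\MA$-complete. The same holds for planar closed convexity.
\end{introtheorem}

All reductions in this paper are polynomial-time many-one reductions. The class $\MA$ lies between $\NEXP$ and the succinct existential theory of the reals (Proposition~\ref{prop:between}). In particular, planar convexity is not in $\exists\R$ unless $\mathsf{PSPACE}=\NEXP$.

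For open sets, extra dimensions do not help to realize our codes. We therefore obtain the following strengthening of the hardness theorem of \cite{KLR}, which is the case of sentences with no universal quantifiers.

\begin{introtheorem}\label{thm:gap}
From a mixed sentence one can compute in polynomial time a code $\scC$ with the following properties. If the sentence is true, then $\scC$ is realized by interiors of convex polygons. If it is false, then $\scC$ is not open convex in any dimension.
\end{introtheorem}

The construction also shows how far the oriented matroid in the characterization of \cite{KLR} can be from the code below it.

\begin{introtheorem}\label{thm:matroid}
For each $n$ there is a code $\scC_n$, with polynomially many neurons and codewords, that lies below a representable oriented matroid of rank three. If $\scC_n$ lies below an oriented matroid $\cM$ of any rank, and $\cM$ is representable over a subfield $K\subseteq\R$, then $\cM$ has at least $2^n$ elements and $[K:\Q]\ge 2^{2^n}$.
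\end{introtheorem}

Both halves of Theorem~\ref{thm:complete} rest on one picture. A vertical line meets $n$ convex sets in intervals described by $2n$ real numbers, and it can sweep across a polygonal realization in exponentially many steps. A realization is thus a long computation with few real registers. Conversely, we force the boundaries of convex sets to carry out any such computation along a parabola. Nested layers of polygons, each with twice as many edges as the last, provide the time steps. The edges of further polygons slide on the innermost layer and perform exact arithmetic.

Several ingredients have precedents. Encoding arithmetic by incidences goes back to von Staudt and Mn\"ev \cite{Mn}. Variables that slide on segments and are copied through fixed points, as well as squaring by means of reciprocals, appear in \cite{AAM}. Our rigidity arguments develop the shortening arguments of \cite{LSW,CGIK} and order-forcing \cite{JLY}. Creating prescribed codewords by cutting off corners is an idea from \cite{Cetal}.

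Section~\ref{sec:background} recalls the background and reformulates mixed sentences as walks in semialgebraic graphs. Section~\ref{sec:walks} proves the upper bound and puts walks in a normal form. Section~\ref{sec:frames} constructs rigid line arrangements, and Section~\ref{sec:linkages} implements arithmetic by convexity constraints. Section~\ref{sec:codes} assembles the code and proves the three theorems. Section~\ref{sec:questions} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Combinatorial codes}
Given sets $U_1,\dots,U_n\subseteq X$, the \emph{codeword} of a point $z\in X$ is $\{i\mid z\in U_i\}$. The sets \emph{realize} the code formed by the codewords of all points of $X$. A code is \emph{open convex} if $X$ and the $U_i$ can be chosen open and convex in some $\R^d$, and \emph{planar open convex} if we can take $d=2$. \emph{Planar closed convex} codes are defined with closed sets. As an input, a code is a list of characteristic vectors.

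\begin{thm}[{\cite[Theorem 1]{BJ}}]\label{thm:BJ}
If a code on $n$ neurons is realized in $X=\R^2$ by compact convex sets, then it is realized by possibly degenerate polygons with at most $6^nn!$ vertices in total. If it is realized by bounded open convex sets, then it is realized by interiors of polygons with at most $4\cdot6^n(n+1)!$ vertices in total.
\end{thm}

For an oriented matroid $\cM$, let $\mathsf L^+\cM$ be the code formed by the positive parts of its covectors. A code \emph{lies below} $\cM$ if it is a minor of $\mathsf L^+\cM$ in the sense of Jeffs \cite{J}. We need only two facts about this notion, both from \cite[Section 3]{KLR}. First, a code realized by interiors of convex polygons lies below a representable oriented matroid of rank three. Second, suppose that $\scC$ lies below $\cM$, and that $\cM$ is represented by a family of open half-spaces. Then $\scC$ has a realization in which every nonempty set, including $X$, is an intersection of members of that family.

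\subsection{Mixed sentences and walks}
A \emph{transition formula} is a quantifier-free formula $\Phi(x,x')$ in two tuples of real variables of equal length. A \emph{walk of length $N$} is a sequence of tuples $x^{(0)},\dots,x^{(N)}$ such that $\Phi(x^{(k)},x^{(k+1)})$ holds for $0\le k<N$. The \emph{walk problem} asks whether $\Phi$ has a walk of length $N$, where $N$ is given in binary.

A coordinate $c$ subject to $c\ge0$, $c'=c+1$ and $c'\le N$ must equal $k$ at time $k$. We can therefore impose initial, final and time-dependent conditions on a walk.

The next two propositions use standard arguments. Compare \cite{CN} for Savitch's theorem over the reals, and \cite{Mo} for the encoding of a tape.

\begin{prop}\label{prop:walk}
The walk problem is $\MA$-complete.
\end{prop}

\begin{proof}
After inserting dummy variables, a mixed sentence has the form
\[
\exists x_1\forall b_1\cdots\exists x_n\forall b_n\ \theta(x,b).
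\]
Let $\Phi(x,b,x',b')$ say that $b'$ is the lexicographic successor of $b$ in $\{0,1\}^n$, that $\theta(x,b)$ and $\theta(x',b')$ hold, and that $x_i'=x_i$ whenever $b$ and $b'$ agree before position $i$. A walk of length $2^n-1$ lists all $b$, and it assigns each $x_i$ as a function of $b_1,\dots,b_{i-1}$ so that $\theta$ holds. It exists exactly when the sentence is true.

Conversely, by using a counter and idle steps we may assume $N=2^n$. Put $R_0=\Phi$, and let $R_{j+1}(x,y)$ be
\[
\exists z\,\forall b\,\exists u,v\ \bigl[(b=0\wedge(u,v)=(x,z))\vee(b=1\wedge(u,v)=(z,y))\bigr]\wedge R_j(u,v).
\]
The prenex form of $\exists x,y\,R_n(x,y)$ is a mixed sentence of polynomial length which says that there is a walk of length $2^n$.
\end{proof}

The class $\sucR$ consists of the languages accepted by nondeterministic real RAMs in exponential time. It is contained in $\mathsf{EXPSPACE}$, and it equals $\NEXP$ if $\exists\R=\mathsf{NP}$ \cite{BDLZ}.

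\begin{prop}\label{prop:between}
$\NEXP\subseteq\MA\subseteq\sucR$.
\end{prop}

\begin{proof}
A nondeterministic real RAM can guess a walk and check it, which gives the second inclusion. For the first, store each half of a Turing machine tape as a number $\sum_{i\ge1}a_ib^{-i}$ with digits $0\le a_i<b$, where the blank is $0$. The first digit $a$ of such a number $x$ is determined by $a\le bx<a+1$. The maps $x\mapsto bx-a$ and $x\mapsto(x+a)/b$ remove and insert a first digit. One step of a nondeterministic machine is therefore a transition formula.
\end{proof}

We also use a weak form of the ball theorem of real algebraic geometry.

\begin{thm}[{see \cite[Section 3]{SS}}]\label{thm:ball}
There is a constant $C$ such that every satisfiable quantifier-free formula of length $\lambda$ has a real solution whose entries have absolute value at most $2^{2^{\lambda^C}}$.
\end{thm}

\section{Planar codes and walks}\label{sec:walks}

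\subsection{Sweeping a realization}

\begin{prop}\label{prop:upper}
Planar open convexity and planar closed convexity belong to $\MA$.
\end{prop}

\begin{proof}
Add a new neuron to every codeword, and then add the empty codeword. Call the result $\scC^+$, and let $n$ be its number of neurons. The given code is planar convex exactly when $\scC^+$ has a realization by bounded convex sets in $X=\R^2$. Indeed, the new neuron records the old ambient set, cut down by a disc that contains a point for each codeword.

By Theorem~\ref{thm:BJ} we may use polygons. After a rotation, each is given by $f_i(x)<y<g_i(x)$ in the open case and by $f_i(x)\le y\le g_i(x)$ in the closed case. Here $f_i$ is a maximum and $g_i$ a minimum of at most $D=4\cdot6^n(n+1)!+2$ affine functions. This includes degenerate and empty polygons. For $N=(2nD)^2$ we can then choose $a_0<\dots<a_N$ such that:
\begin{itemize}
\item $f_i>g_i$ at $a_0$ and at $a_N$, for every $i$;
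\item all $2n$ functions are affine on each $[a_k,a_{k+1}]$;
\item the difference of two of them never has opposite strict signs at $a_k$ and $a_{k+1}$.
\end{itemize}
Conversely, any convex $f_i$ and concave $g_i$ on $[a_0,a_N]$ with these properties define bounded convex sets of the required kind.

The order of the functions is constant on each $(a_k,a_{k+1})$. Hence every nonempty codeword occurs on a vertical line through some $a_k$ or some $(a_k+a_{k+1})/2$. On such a line it suffices to test the values of the functions and their pairwise averages.

Let the state at time $k$ consist of $k$, $a_k$, the values and right slopes of the functions at $a_k$, and one bit for each nonempty codeword of $\scC^+$, recording whether it has occurred. A transition formula of polynomial length can check the conditions above and the monotonicity of the slopes. It can also check that all test points have codewords in $\scC^+$, update the bits, and require that they begin as $0$ and end as $1$. Now apply Proposition~\ref{prop:walk}.
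\end{proof}

\subsection{A normal form for walks}
Fix a number $\delta$ with $1/\delta\in\{2,3,\dots\}$. An \emph{elementary system} is a transition formula which is a conjunction of equations
\[
u=v,\qquad u+v=w,\qquad uv=w,\qquad u=\delta
\]
among variables $x_1,\dots,x_J,x_1',\dots,x_J'$. Its \emph{bandwidth} is the largest difference between two subscripts in one equation.

\begin{lem}\label{lem:normal}
There is a constant $\beta$, independent of $\delta$, with the following property. From $\Phi$ and $N$ one can compute in polynomial time an elementary system $\Sigma$ of bandwidth at most $\beta$, and an integer $N^*\ge N$ in binary, such that:
\begin{enumerate}
\item[(a)] if $\Phi$ has a walk of length $N$, then $\Sigma$ has a two-sided infinite walk with entries in $[-2\delta,2\delta]$;
\item[(b)] from every walk of $\Sigma$ of length $N^*$ with entries in $[-1,1]$ we obtain a walk of $\Phi$ of length $N$, whose entries are quotients of entries of the given walk.
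\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: repeat the walk.} Add a coordinate $c$ and replace $\Phi$ by
\[
(0\le c<N\wedge c'=c+1\wedge\Phi)\ \vee\ (c=N\wedge c'=0).
\]
A walk of $\Phi$ of length $N$ gives a periodic walk of period $N+1$. Conversely, a walk of length $2N+1$ contains $N$ consecutive steps of $\Phi$. By the usual introduction of auxiliary variables \cite{SS}, which we treat as extra coordinates, we turn the new formula into a conjunction of $P$ equations of the forms $u+v=w$, $uv=w$ and $u=1$.

\emph{Step 2: check one equation at a time.} Use coordinates $a_i,b_i$ for each old coordinate $x_i$, together with $s,r_1,r_2,r_3$. For a polynomial $G$, write ``$G=0$ unless $s=j$'' as $(s-j)G=0$. Write ``$G=0$ if $s=j$'' as $G=(s-j)v$, with a fresh coordinate $v$. Impose the following conditions.
\begin{itemize}
\item $\prod_{j=1}^P(s-j)=0$.
\item Unless $s=P$, we have $s'=s+1$, $a_i'=a_i$ and $b_i'=b_i$.
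\item If $s=P$, then $s'=1$ and $a_i'=b_i$.
\item If $s=j$, then the $r_l$ satisfy the $j$th equation and equal its arguments, where $x_i$ is read as $a_i$ and $x_i'$ as $b_i$.
\end{itemize}
One round of $P$ steps simulates one old step. Thus a walk of length $P(2N+2)$ yields a walk of $\Phi$ of length $N$, and a walk of $\Phi$ of length $N$ yields a walk of period $P(N+1)$.

Break these conditions into equations $u+v=w$, $uv=w$ and $u=1$ with fresh coordinates, building each integer $j$ by repeated addition of $1$. List the equations so that all conditions on a given pair $a_i,b_i$ are handled consecutively. Count a variable and its primed version as one coordinate. At each place in the list, the only coordinates that occur both earlier and later are $s$, the $r_l$, one pair $a_i,b_i$, and a bounded number of intermediate results. We say that the list has \emph{bounded width}.

\emph{Step 3: scale.} Apply Theorem~\ref{thm:ball} to the formula describing walks of period $P(N+1)$. We obtain an integer $M$, with polynomially many digits, such that if there is such a walk, then there is one with entries bounded by $2^{2^M}$. Add a coordinate $t$ with $t'=t$. Replace $u=1$ by $u=t$, and replace $uv=w$ by $uv=p$ and $tw=p$ with $p$ fresh. For $t\ne0$ this just multiplies the old walks by $t$.

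It remains to make $t$ small and nonzero. Choose the least $b\ge1$ with $\delta^{-b}\ge M+1$, and compute $\eta=\delta^{b+1}$ by repeated multiplication. Add new coordinates $h,z$ with the conditions
\[
\text{unless }h=\delta:\ \ h'=h+\eta,\ z'=z^2;\qquad\quad
\text{if }h=\delta:\ \ h'=0,\ z'=\delta,\ t=z.
\]
Here we write ``unless'' as $(\delta-h)G=0$, and ``if'' as $\eta G=(\delta-h)v$ with $v$ fresh. Break these conditions into elementary equations as well.

In a walk with entries in $[-1,1]$, the coordinate $h$ reaches $\delta$ within $2/\eta+1$ steps and is reset. After $\delta/\eta$ further steps it reaches $\delta$ again, and this forces $t=\delta^{2^{\delta/\eta}}\ne0$. So (b) holds with $N^*=\max(4/\eta,P(2N+2))$.

Conversely, this value of $t$ is at most $\delta\,2^{-2^M}$, so it scales the bounded periodic walk into $[-\delta,\delta]$. Let $h$ run periodically through $0,\eta,\dots,\delta$. We can take $|v|\le|G|$ in each new condition, since $\delta-h\ge\eta$ whenever $h\ne\delta$. All new entries are then at most $2\delta$ in absolute value, which gives (a).

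\emph{Step 4: renumber.} The list still has bounded width. Give each coordinate a separate copy for each place between its first and last occurrence. Join consecutive copies by $u=v$ and $u'=v'$, and number the copies place by place. The resulting bandwidth is bounded by an absolute constant.
\end{proof}

\section{Rigid frames}\label{sec:frames}

We first need a code that fixes finitely many lines exactly. The auxiliary lines must stay out of a rectangle in which the computation will take place. We write $e^+$ and $e^-$ for the open sides of a line $e$.

\begin{prop}\label{prop:frame}
Let $B$ be an open rectangle with rational corners, and let $L$ be a finite set of rational lines that includes the four lines bounding $B$. There are a finite arrangement $\cA\supseteq L$ whose other lines miss $B$, an affine chart $\E\supset\overline B$ of the projective plane, and an open triangle $X\supset\overline B$ in $\E$, with the following property.

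Let $\scF$ be the code in $\E$ of the sets $X$ and $X\cap e^\pm$ for $e\in\cA$ (the open case), or of their closures (the closed case). Let $U_X$ and $U_e^\pm$ be a realization of $\scF$, by open convex sets in some $\R^d$ with $d\ge2$, or by closed convex sets in $\R^2$, respectively. Then there is an injective projective map $\varphi$, defined on all of $B$ and with values in a rational plane $\Pi$, such that
\[
\varphi(B\cap e^\pm)\subseteq U_e^\pm\setminus U_e^\mp\qquad\text{for all }e\in L.
\]
\end{prop}

We construct $\cA$ and then prove the proposition through three lemmas.

\subsection{The arrangement}
Choose a rational open rectangle $B'\supset\overline B$ with sides parallel to those of $B$. Let $L'$ consist of $L$ and the lines bounding $B'$. Regard lines as points of the dual projective plane, and choose there a rational triangle $\Delta$ all of whose members miss $\overline B$. A \emph{construction step} intersects two distinct dual lines, each spanned by two known points.

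Start from the vertices and centroid of $\Delta$, and construct the midpoints of its sides. From the vertices and side midpoints of a triangle, we can construct the side midpoints of its four half-size triangles. The medians bisect the three inner sides, and the lines through pairs of the resulting points give the other six midpoints. Thus every point of $\Delta$ with dyadic barycentric coordinates can be constructed without leaving $\Delta$. A rational dual line through one interior dyadic point contains infinitely many such points. Hence each member of $L'$ is obtained by one further step. Let $\cA_0$ consist of $L'$ and the finitely many members of $\Delta$ used in these constructions.

A \emph{star point} is a point of the projective plane outside $\overline B$ where two lines of $\cA_0$ meet. Every line of $\cA_0$ contains a star point, and every concurrency used in a construction step occurs at one. Add rational lines missing $B$ until at least six lines pass through each star point.

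Next choose a rational line that misses $\overline{B'}$ and all crossing points of the lines chosen so far, and let $\E$ be its complement. Finally add three lines $g_1,g_2,g_3$ bounding an open triangle $\Theta\subset\E$ that contains $\overline{B'}$ and all those crossing points. This is $\cA$. Let $X$ be an open triangle containing $\overline\Theta$.

\subsection{Rigidity}
Fix a realization as in Proposition~\ref{prop:frame}. The \emph{sign} of a point of $U_X$ at $e$ is $\pm$ if the point lies in $U_e^\pm\setminus U_e^\mp$, and $0$ otherwise. The resulting sign vectors are those of the points of the triangle, taken open or closed as appropriate. In both cases a nonzero sign persists on a relative neighborhood in $U_X$.

\begin{lem}\label{lem:section}
In the open case, there is a rational plane $\Pi$ in which the sign vector of every two-dimensional cell of $\cA$ inside $\Theta$ occurs.
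\end{lem}

\begin{proof}
Let $g_i^-$ be the side of $g_i$ away from $\Theta$. Choose rational points $z_1,z_2,z_3$ with $z_i\in U_{g_j}^-$ for both $j\ne i$. Let $T$ be their convex hull, parametrized by barycentric coordinates. Cover $T$ by finitely many open sets $O_l$, where $O_l$ is a neighborhood of a point $y_l\in T$ on which the nonzero signs of $y_l$ persist. Pick $w_l\in X$ with the sign vector of $y_l$, and put $\psi=\sum_l\chi_lw_l$ for a partition of unity $(\chi_l)$ subordinate to the cover.

If $\chi_l(z)>0$, then each sign of $w_l$ is zero or equals the corresponding sign of $z$. The same therefore holds for $\psi(z)$. In particular, $\psi$ maps the side of $T$ opposite $z_i$ into the closure of $g_i^-$.

Let $a_i$ be the barycentric coordinate of $\Theta$ that vanishes on $g_i$, and let $w\in\Theta$. The three closed sets $\{z\mid a_i(\psi(z))\ge a_i(w)\}$ cover $T$, and the $i$th misses the side opposite $z_i$. By the Knaster--Kuratowski--Mazurkiewicz lemma they have a common point $z$, and then $\psi(z)=w$. If $w$ has no zero sign, then $z$ has the same sign vector as $w$. So any rational plane containing $T$ will do.
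\end{proof}

From now on we intersect all sets with $\Pi$. In the closed case, put $\Pi=\R^2$.

\begin{lem}\label{lem:star}
For each $e\in\cA_0$ there is a line $\hat e\subset\Pi$ such that $U_e^+$ and $U_e^-$ lie in opposite closed sides of $\hat e$, and no point of $\hat e\cap U_X$ has a nonzero sign at $e$. For each star point $p$ there is a point $\hat p$ that lies in the closure of $U_e^\pm$ whenever $p$ lies in the closure of $e^\pm$.
\end{lem}

\begin{proof}[Proof in the open case]
For every line $e$ through a star point, let $\hat e$ separate the disjoint nonempty open convex sets $U_e^\pm$. Two distinct lines through a star point give distinct separators, because all four pairs of nonzero signs occur.

Let $k\ge6$ lines of $\cA$ pass through $p$. Number the $2k$ cells around $p$ cyclically. Let $S_i$ be the nonempty convex set of points of $\Pi$ with the sign vector of the $i$th cell.

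Suppose that $i<l<j\le i+k-1$. A segment from $S_i$ to $S_j$ keeps the sign of $p$ at every line not through $p$, and it keeps a nonzero sign at some line through $p$. Its sign vectors therefore belong to cells and edges around $p$ in one open half-plane, and these are linearly ordered. If the segment missed $S_l$, then its points before and after the $l$th cell in this order would form a partition into two nonempty open sets. So it meets $S_l$. By taking limits, every segment from $\overline{S_i}$ to $\overline{S_j}$ meets $\overline{S_l}$.

Fix $o\in\Pi$. Let $p_i$ be the point of $\overline{S_i}$ nearest to $o$, and let $z$ be one of the $p_i$ farthest from $o$. We claim that $p_i=z$ for at least $k-1$ consecutive indices. Otherwise there is a maximal run $a,\dots,b$ of at most $k-2$ such indices. The segment from $p_{a-1}$ to $p_{b+1}$ meets $\overline{S_a}$ and lies in the closed disc about $o$ with $z$ on its boundary. This disc meets $\overline{S_a}$ only in $z$, which is an extreme point of the disc. So $z$ is an endpoint of the segment, contradicting maximality.

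It follows that $z$ lies on at least $k-2$ of the $k$ separators. Repeat the argument with $o=z$ to obtain $z'$. The points $z$ and $z'$ share at least $k-4\ge2$ separators, so $z'=z$. Thus $z$ lies in every $\overline{S_i}$, and we take $\hat p=z$.
\end{proof}

\begin{proof}[Proof in the closed case]
Put $Z_e=U_e^+\cap U_e^-$. For the lines $e$ through a star point $p$, any two of the convex sets $Z_e$ meet in the same nonempty set $Z_p$, namely the set of points with the codeword of $p$. We show that $Z_p$ is a single point.

Let $g$ be a line bounding $B$ that misses $p$, and choose $q_e\in Z_e\cap Z_g$ for each $e$ through $p$. The convex hull of the $q_e$ is disjoint from $Z_p$. Let $z$ be a point of $Z_p$ nearest to this hull. There is a line $\lambda$ through $z$ with $Z_p$ on one closed side and all $q_e$ strictly on the other. No two $q_e$ lie on the same ray from $z$, since the nearer one would belong to $Z_p$.

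Suppose that $z'\in Z_p$ and $z'\ne z$. At most one $q_e$ lies on the line $zz'$, so two of them, $q_e$ and $q_f$, lie strictly on the same side of it. After exchanging them if necessary, the segment $zq_e$ starts inside the triangle $zz'q_f$. This gives points of $Z_e\cap Z_f=Z_p$ on the wrong side of $\lambda$. Hence $Z_p=\{z\}$, and we take $\hat p=z$.

Now let $e$ and $f$ be distinct lines through $p$. The closed sets $Z_e\cap U_f^+$ and $Z_e\cap U_f^-$ cover $Z_e$ and meet only in $\hat p$, and each contains another point. Every segment from one to the other passes through $\hat p$. So $Z_e$ spans a line $\hat e$ and has $\hat p$ in its relative interior. The same holds for $Z_f$, and $\hat f\ne\hat e$, so $U_X$ is two-dimensional.

The sign at $e$ is constant and nonzero on each component of $U_X\setminus\hat e$. Both signs occur on relatively open subsets of $U_X$, and hence off $\hat e$. Therefore $U_e^+$ and $U_e^-$ are the intersections of $U_X$ with the two closed sides of $\hat e$.
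\end{proof}

\begin{lem}\label{lem:projective}
There is a projective isomorphism $\varphi$ onto the projective closure of $\Pi$ with $\varphi(e)=\hat e$ for all $e\in\cA_0$, and $\varphi(p)=\hat p$ for all star points $p$. It maps $\overline{B'}$ into $\Pi$.
\end{lem}

\begin{proof}
Two lines of $\cA_0$ give four nonzero sign patterns in $\Theta$, and three non-concurrent lines give seven. All these patterns occur in $\Pi$. So the lines $\hat e$ cross pairwise, and non-concurrent triples remain non-concurrent. Concurrency at a star point $p$ is preserved, since $\hat p\in\hat e$ whenever $p\in e$.

Define $\varphi$ by $\varphi(e)=\hat e$ for the four lines given by the vertices and centroid of $\Delta$. Induction on the construction steps gives $\varphi(e)=\hat e$ for all $e\in\cA_0$. It follows that $\varphi(p)=\hat p$.

Lift $\varphi$ to a linear map, so that $(p,1)\mapsto\lambda_p(\hat p,1)$ at the four corners $p$ of $B'$. Let $e$ be a line bounding $B$, so $e$ contains none of these corners. Let $a$ and $\hat a$ be affine forms defining $e$ and $\hat e$, with matching positive sides. Then $\lambda_p\hat a(\hat p)=\mu\,a(p)$ for a constant $\mu\ne0$. By Lemma~\ref{lem:star}, $\hat a(\hat p)$ and $a(p)$ do not have opposite signs. Hence all four $\lambda_p$ have the sign of $\mu$, and no point of $\overline{B'}$ is sent to infinity.
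\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Let $e\in L$. The vertices of the polygon $B'\cap e^\pm$ are star points, and their images lie in the closure of $U_e^\pm$. The open polygon $\varphi(B'\cap e^\pm)$ therefore lies in the interior of $U_e^\pm$, which is disjoint from $U_e^\mp$.
\end{proof}

\section{Arithmetic from convexity}\label{sec:linkages}

The \emph{height} of a point is $H(x,y)=y-x^2$. Every non-vertical line has a unique equation
\[
H=d-(x-m)^2 .
\]
We call $m$ its \emph{center} and $d$ its \emph{apex}, and we denote the line by $(m,d)$. Its slope is $2m$. The affine maps
\[
\tau(x,y)=(x+1,\ y+2x+1),\qquad \sigma(x,y)=(x,\ y+1)
\]
commute, and they add $1$ to $m$ and to $d$, respectively. A line is \emph{shallow} at one of its points $(x,y)$ if $|x-m|<1/4$. Both maps preserve this property.

\begin{defn}
A \emph{pivot} is a rational point. A \emph{slider} is a rational point $p$ with a nonzero rational vector $r$ such that the line $p+\R r$, its \emph{rail}, is shallow at $p$. A \emph{displacement} $u$ moves the slider from its rest point $p$ to $p+ur$. Pivots and sliders are called \emph{joints}.

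A \emph{bar} is a triple of joints with distinct rest points on a line that is shallow at all three and is not the rail of any of them. A \emph{linkage} is a finite collection of joints and bars, with some sliders chosen as \emph{terminals}. Bars may cross, and different joints may have the same rest point.
\end{defn}

A \emph{placement} assigns a small displacement to each slider. It is \emph{convex} if the middle joint of each bar lies on or below the line through the other two. It is \emph{straight} if the joints of each bar are collinear. A linkage \emph{enforces} a relation among the displacements of its terminals if the following hold.
\begin{enumerate}
\item[(L1)] The relation holds in every sufficiently small convex placement.
\item[(L2)] All sufficiently small terminal displacements satisfying the relation extend to straight placements, and these tend to zero with the terminal displacements.
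\end{enumerate}
A convex function through the joints of a bar gives only an inequality, so we must obtain equations from inequalities. Let $\cG$ be the group of maps $u\mapsto au/(1+cu)$ with $a,c\in\Q$ and $a\ne0$, considered near $0$.

\begin{lem}\label{lem:wire}
For any two distinct sliders $S,S'$ and any $g\in\cG$, some linkage enforces $u_{S'}=g(u_S)$.
\end{lem}

\begin{proof}
By reversing the vector of $S'$ if necessary, we may assume that $g$ is increasing. A \emph{valve} from $S$ to $S'$ with map $g$ is a linkage that satisfies (L1) for the inequality $u_{S'}\ge g(u_S)$ and (L2) for the equation $u_{S'}=g(u_S)$. Valves with increasing maps compose. It suffices to build valves with arbitrary increasing maps, since we can then combine one from $S$ to $S'$ with map $g$ and one from $S'$ to $S$ with map $g^{-1}$.

\emph{One bar.} Consider a bar $S,O,S'$ with a pivot $O$ in the middle. Suppose that the vector of $S$ points below the line of the bar and the vector of $S'$ points above it. Convexity says that $S'$ lies on or above the line through $S$ and $O$. So the bar is a valve. Its map is the projection from $O$ between the two rails, an increasing element of $\cG$.

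\emph{Some valve joins any two sliders.} Near any point we can move in either sense along two different shallow directions. Hence any two points are joined by a polygonal path each of whose segments is shallow at both ends. Join the rest points of $S$ and $S'$ by such a path with at least three segments. Shallow slopes exist on both sides of the slope of a rail. We can therefore choose the first segment so that the vector of $S$ points below its line, and the last so that the vector of $S'$ points above its line.

These conditions are open, so we may take the inner vertices rational and consecutive segments non-parallel. Put a pivot at the midpoint of each segment. At each inner vertex put a slider whose rail has slope strictly between the slopes of the two segments there. Orient it to point above the incoming line, and hence below the outgoing line. The segments now form a chain of one-bar valves.

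\emph{An adjustable valve.} Use the coordinates $(\xi_1,\xi_2)=(50y+5x,\ 50y-5x)$. For rational $\kappa>0$ and $a,b\in(0,1)$, take sliders
\[
P(u)=(-u,\ 1+2u),\qquad R(r)=(r,\ -\kappa r),\qquad Q(v)=(1,\ v),
\]
and bars $P,(0,a),R$ and $R,(b,0),Q$. The rest points have $|x|\le1/10$, and all rails and bars have slope at most $1/10$ in absolute value, so they are shallow. Both bars are valves as above. They are straight when
\[
\frac{1-a}{u}+2=\frac ar+\kappa,\qquad \frac{1-b}{v}=\frac1\kappa\Bigl(\frac br-1\Bigr).
\]
The composite map $u\mapsto v$ has derivative $\kappa a(1-b)/(b(1-a))$ at $0$.

Given an increasing $h\in\cG$, choose a small rational $u_0<0$ and put $v_0=h(u_0)<0$. Set
\[
a=\frac{1+2u_0+u_0v_0}{1+u_0},\qquad b=\frac{1+2u_0+u_0v_0}{1+2u_0-v_0}.
\]
These numbers lie in $(0,1)$, and they place both pivots on the line through $P(u_0)$ and $Q(v_0)$. The composite map then sends $u_0$ to $v_0$ for every $\kappa$. Choose $\kappa$ so that its derivative at $0$ is $h'(0)$. An element of $\cG$ is determined by this derivative and one further value, so the map is $h$.

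Finally, fix valves from $S$ to $P$ and from $Q$ to $S'$, with maps $g_1$ and $g_2$. The sliders $P$ and $Q$ do not depend on $h$, so we may take $h=g_2^{-1}gg_1^{-1}$.
\end{proof}

\begin{prop}\label{prop:gadgets}
Each of the equations $u=v$, $u+v=w$ and $uv=w$ is enforced by a linkage with any prescribed terminals, which need not be distinct.
\end{prop}

\begin{proof}
Lemma~\ref{lem:wire} handles the first equation, and it lets us copy terminals to fresh sliders. Take a bar of three sliders with rest points $(-1/10,0)$, $(0,0)$ and $(1/10,0)$, each with vector $(10,1)$. It is convex exactly when the middle displacement is at most the average of the other two, and straight when equality holds. Use Lemma~\ref{lem:wire} to give one copy the displacements $u,w/2,v$, and a second copy the displacements $-u,-w/2,-v$. This enforces $u+v=w$.

Near zero, the equation $w=u^2$ is equivalent to
\[
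\frac{2w}{1-w}=\frac{u}{1-u}+\frac{-u}{1+u},
\]
which uses one addition and three maps in $\cG$. Finally, $2uv=(u+v)^2-u^2-v^2$. All intermediate quantities are continuous and vanish at zero, so (L1) and (L2) pass to the combined linkage.
\end{proof}

\section{Codes from walks}\label{sec:codes}

Besides the neurons of a frame, our code has \emph{program neurons}. Each has an \emph{intended} convex piecewise linear function, whose epigraph is essentially the set of that neuron. A \emph{pattern} is a set of program neurons, and a \emph{rule} is a condition on patterns.

We say that the intended functions \emph{satisfy} a rule if, at every point $(x,y)$, both $\{i\mid f_i(x)<y\}$ and $\{i\mid f_i(x)\le y\}$ satisfy it. An arbitrary family of convex functions $\hat f_i$ on $(-300,300)$ \emph{obeys} the rules if the following holds for each $(x,y)$ with $|x|<300$ and $-1<y<10^6$: some pattern satisfying all the rules contains every $i$ with $\hat f_i(x)<y$ and no $i$ with $\hat f_i(x)>y$.

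\subsection{Windows and ties}
Fix integers $1/\eps\ge100$ and $n\ge1$, and an integer $J^*$ with $6\le J^*\le2^n$. Let $\cL_\eps$ be the set of lines $(m,d)$ with $m\in\eps\Z$ and $d\in\eps^2\Z$. Put
\[
F_{m,d}(x)=x^2+d-\dist(x-m,\Z)^2 .
\]
This is the maximum of the affine functions given by the lines $(m+k,d)$ for $k\in\Z$. Its graph has heights in $[d-1/4,d]$.

The \emph{level $0$ coordinates} are the usual ones. The level $t+1$ coordinates are obtained from the level $t$ coordinates by $(x,y)\mapsto(2x,\,4(y-5))$, which changes heights by $H\mapsto4(H-5)$.

For $0\le t\le n$ there is a \emph{clock neuron} $[t;m,d]$ for each $m\in\eps\Z/\Z$ and each $d\in\eps^2\Z$ in the following range: $0\le d\le6$ if $t<n$, and $0\le d\le J^*$ if $t=n$. Its intended function is $F_{m,d}$ in level $t$ coordinates. We say that a function $\hat f$ for this neuron is \emph{correct} on an open interval $I$ if, in those coordinates,
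\[
\hat f(x)\le x^2+d\ \text{ on }I,\qquad
\hat f(x)=F_{m,d}(x)\ \text{ for }x\in I\text{ with }\dist(x-m,\Z)\le1/3 .
\]

Work in the coordinates of one level $t$. Given a point $p=(x_p,y_p)$, choose $h\in\eps^2\Z$ with $h+\eps^2\le H(p)<h+2\eps^2$, and choose $m\in\eps\Z$ with $|m-x_p|\le\eps/2$. A pattern is \emph{in the window} $W_p$ if it contains $[t;m',h]$ for all $m'$ and does not contain $[t;m,h+3\eps^2]$. We use windows only where these neurons exist. Define the box
\[
Q_p=\{(x,y)\mid |x-x_p|<3\eps,\ |H(x,y)-H(p)|<3\eps^2\}.
\]

\begin{lem}\label{lem:window}
For the intended functions, every point whose pattern is in $W_p$ lies in $\tau^kQ_p$ for some $k\in\Z$. If the functions for the neurons defining $W_p$ are correct on $I$, then all points near $\tau^kp$ have patterns in $W_p$, provided $x_p+k\in I$.
\end{lem}

\begin{proof}
An intended pattern in $W_p$ forces
\[
h-\eps^2/4\le H\le h+3\eps^2-\dist(x-m,\Z)^2 .
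\]
This gives $\dist(x-m,\Z)<2\eps$ and proves the first claim. For the second, the functions for $[t;m',h]$ have height at most $h<H(p)$. The function for $[t;m,h+3\eps^2]$ has height at least $h+11\eps^2/4>H(p)$ at $x_p+k$.
\end{proof}

Consider three concurrent lines with distinct slopes, each associated with a neuron. Call the neuron with the middle slope the \emph{middle} neuron, and the others the \emph{outer} neurons. To \emph{tie} them in a window $W$ is to impose this rule:
\begin{quote}
A pattern in $W$ that contains both outer neurons contains the middle one. A pattern in $W$ that contains neither outer neuron omits the middle one.
\end{quote}
The middle line is a convex combination of the outer lines. So the rule holds wherever the three functions agree with concurrent lines whose slopes are in the given order.

\begin{lem}\label{lem:tie}
Suppose that a family of functions obeys a tie in $W$, and that all points near $z$ have patterns in $W$. If two of the three graphs pass through $z$, and the difference of their functions changes sign there, then the third graph also passes through $z$.
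\end{lem}

\begin{proof}
Otherwise the third neuron is present at all points near $z$, or absent at all of them. All four possibilities for the first two neurons occur arbitrarily near $z$. The two combinations forbidden by the tie are complementary, so one of them occurs.
\end{proof}

\subsection{The clock}
Call the neurons $[0;m,d]$ with $d\le1$ \emph{initial}. The frame will fix their functions. We now impose rules that fix all other clock functions in turn.

\begin{lem}\label{lem:lattice}
Let $\ell\in\cL_{\eps/2}$. Every closed interval of length $\eps$ contains the abscissa of a point $p\in\ell$ that lies on two lines of $\cL_\eps$, both different from $\ell$ and with centers within $4\eps$ of $x_p$.
\end{lem}

\begin{proof}
Rescale by $(x,y)\mapsto(x/\eps,y/\eps^2)$. Then $\ell$ is $y=sx+b$ with $s\in\Z$ and $4b\in\Z$, and $\cL_\eps$ consists of the lines with even slope and integer intercept. Choose an even $s'$ with $s-s'\in\{1,2\}$. The solutions of $(s-s')x+b\in\Z$ are at most $1$ apart and satisfy $8x\in\Z$. At such a point of $\ell$, every line with slope in $s'+8\Z$ has integer intercept. Two of these slopes are within $8$ of $2x$, and neither equals $s$.
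\end{proof}

For each non-initial clock neuron we choose a level in which to work. For a neuron of level $t$ with apex greater than $1$, work in level $t$ and put $\kappa=1$. For a neuron of level $t+1$ with apex at most $1$, work in level $t$ and put $\kappa=1/2$. In the working coordinates, the intended function has the form
\[
x^2+d-\dist(x-m,\kappa\Z)^2,
\]
and its edges lie on lines of $\cL_{\eps/2}$. If $\kappa=1/2$, then $5\le d\le 21/4$.

Modulo $\tau$ there are one or two edges. On each, with center $m'$ say, use Lemma~\ref{lem:lattice} to select three points $p$, with $x_p-m'$ in the respective intervals
\[
[-\kappa/3-\eps,\ -\kappa/3],\qquad[\kappa/3,\ \kappa/3+\eps],\qquad[\kappa/3+2\eps,\ \kappa/3+3\eps].
\]
In the window $W_p$, tie the given neuron to the two clock neurons whose lines are supplied by the lemma. These are the \emph{clock rules}.

The neurons used for this purpose, in the window or in the tie, have apexes in $[H(p)-2\eps^2,\ H(p)+16\eps^2]$. Since $\eps\le1/100$, these apexes lie in
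\begin{equation}\label{eq:helpers}
[d-1/7,\ d-\kappa^2/10].
\end{equation}
In particular, all the required neurons exist.

\begin{prop}\label{prop:clock}
The intended functions satisfy the clock rules. Suppose that a family of convex functions obeys these rules, and that its initial functions are the intended ones on $(-300,300)$. Then all its clock functions are correct on $(-50,50)$. Both intervals are in level $0$ coordinates.
\end{prop}

\begin{proof}
We have $\kappa/3+6\eps\le\kappa/2$ and $7\eps\le1/2$. So over each box $\tau^kQ_p$, the three intended functions in a tie agree with three concurrent lines. The first claim follows from Lemma~\ref{lem:window}.

For the second, consider a non-initial neuron with function $\hat f$. Suppose that the functions of the neurons used in its rules are correct on an interval $I$. By Lemmas~\ref{lem:window} and~\ref{lem:tie}, the graph of $\hat f$ contains all $\tau$-translates of the selected points that lie over $I$.

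A convex function through three collinear points is affine between them. So $\hat f$ is the intended function on $|x-m'|\le\kappa/3$, for every edge whose three points lie over $I$. Between two consecutive such pieces, the graph lies on or below a chord of horizontal length $\kappa/3$. The height of this chord is at most $d-\kappa^2/9+\kappa^2/36<d$. Hence $\hat f$ is correct on $I$ shortened by $2$ at each end, in the working coordinates.

By \eqref{eq:helpers}, fifty rounds of this argument pass from apexes at most $1$ to apexes at most $6$ within a level. One more round gives the apexes at most $1$ in the next level. Level $n$ takes at most $10J^*$ rounds. In level $0$ coordinates, the total loss at each end is at most
\[
102\sum_{t\ge0}2^{-t}+20J^*2^{-n}\le224 .\qedhere
\]
\end{proof}

\subsection{The machine}
We work in level $n$ coordinates. Let $P_0$ be the slider at the origin with vector $(1,0)$. We represent $x_j$ by the slider $\sigma^{j+j_0}P_0$, and $x_j'$ by $\tau\sigma^{j+j_0}P_0$, where the constant $j_0$ is fixed below. The following choices are made in order, and none depends on the input.

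\emph{Linkages.} Up to shifting subscripts, there are finitely many equations $u=v$, $u+v=w$ and $uv=w$ of bandwidth at most $\beta$. Fix a linkage for each by Proposition~\ref{prop:gadgets}, and use its translates under $\sigma$ for the shifted equations.

\emph{Auxiliary lines.} Through each pivot choose two distinct rational shallow lines, called \emph{guides}, different from the lines of its bars. Through each slider choose a rational shallow line, its \emph{pointer}, different from its rail and from the lines of its bars. The pointer moves with the slider and keeps its slope. Only finitely many slopes must be avoided at $P_0$, so we can choose the pointers of the terminals compatibly with $\sigma$ and $\tau$.

\emph{The number $\rho$.} Choose $0<\rho\le1$ so that (L1) applies to all displacements in $[-\rho,\rho]$, and so that these preserve the left-to-right order in each bar. The \emph{track} of a slider is its set of positions for $|u|\le\rho$. We also require that each track lie within horizontal distance $0.3$ of the centers of the rest lines of its rail, pointer and bars.

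\emph{The number $\delta$.} Choose $\delta$ so small that $2\delta<\rho/2$, and that (L2) applies to terminal displacements in $[-2\delta,2\delta]$ with the following bounds. All displacements are less than $\rho/2$. The center and apex of each bar and pointer change by less than $1/100$. The order of slopes in each tie below is unchanged. Through the position of $P_0$ with displacement $\delta$, choose one more guide, not parallel to the rail or the pointer, and translate it to the other terminals.

\emph{The numbers $\eps$ and $j_0$.} Choose $\eps$ so that all rails and guides belong to $\cL_\eps$. We also require that the boxes $Q_a$ at the two ends $a$ of each track miss its pointer for all displacements in $[-\rho/2,\rho/2]$. Let $j_0\ge3$ exceed by at least $2$ the horizontal extent of each linkage, and the differences between the heights of its terminals and the heights and apexes of its tracks, joints and lines.

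Now let $\Sigma$ and $N^*$ be given by Lemma~\ref{lem:normal} for this $\delta$, with $J$ coordinates and no repeated equations. Put $J^*=J+2j_0$, and let $n$ be least with $2^n\ge N^*+J^*$.

The rails and guides are lines of clock neurons of level $n$. We add a \emph{machine neuron} for the pointer of each coordinate, shared by $x_j$ and $x_j'$. For each equation of $\Sigma$, we also add a machine neuron for each bar of its linkage and for the pointer of each non-terminal slider. The \emph{machine rules} are as follows.
\begin{enumerate}
\item[(M1)] At a pivot $p$, tie each of its bars to its two guides in $W_p$.
\item[(M2)] At a slider, tie each of its bars to its rail and pointer in $W_z$, for every $z$ on its track.
\item[(M3)] Let $a$ and $b$ be the ends of a track that lie above and below the rest position of its pointer, respectively. Every pattern in $W_a$ contains the pointer, and no pattern in $W_b$ does.
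\item[(M4)] For an equation $u=\delta$, tie the rail, pointer and guide of the terminal $u$ in $W_p$, where $p$ is its position with displacement $\delta$.
\end{enumerate}
Each track involves only a bounded number of windows, so there are polynomially many rules.

Suppose that $\Sigma$ has a two-sided infinite walk $(x^{(k)})$ with entries in $[-2\delta,2\delta]$. For every $k$, give the $\tau^k$-translate of each linkage a straight placement according to $(x^{(k)},x^{(k+1)})$. A machine neuron with rest line $(m,d)$ then has one line $\ell_k$ for each $k$. Its center and apex are within $1/100$ of $m+k$ and $d$. The intended function of the neuron is $\max_k\ell_k$. It equals $\ell_k$ on $|x-m-k|\le0.4$, because
\[
-0.01-0.41^2>0.01-0.59^2 .
\]
Its graph has heights in $[d-1,d+1]$.

\begin{prop}\label{prop:machine}
These intended functions satisfy the machine rules. Conversely, suppose that a family of convex functions obeys the machine rules, and that its clock functions are correct on the level $0$ interval $(-50,50)$. Then $\Sigma$ has a walk of length $N^*$ with entries in $[-1,1]$.
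\end{prop}

\begin{proof}
By Lemma~\ref{lem:window}, we need only check each rule over the boxes $\tau^kQ_z$ of its window. There the relevant intended functions agree with their lines, since $0.3+3\eps<0.4$. The lines in each tie are concurrent because the placements are straight and the equations $u=\delta$ hold. Rule (M3) holds by the choice of $\eps$.

For the converse, consider the $\tau^k$-translates of the linkages for $0\le k\le N^*$. They lie in the range where the clock is correct. In particular, the rail functions agree with the rails on the tracks, and the guide functions agree with the guides near the relevant points.

By (M3), a pointer function is strictly below its rail at one end of the track and strictly above it at the other. By convexity, their difference has exactly one zero on the track and changes sign there. This crossing defines a displacement in $[-\rho,\rho]$.

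By Lemma~\ref{lem:tie} and rules (M1) and (M2), the graph of each bar function passes through the positions of its three joints. These functions are convex, so the placement is convex. By (L1) the equations represented by linkages hold, and by (M4) the equations $u=\delta$ hold. The terminal for $x_j'$ at time $k$ is the terminal for $x_j$ at time $k+1$. So the terminal displacements form the required walk.
\end{proof}

\subsection{The code}
The \emph{band} of a program neuron is an interval of heights containing its intended graph. In the coordinates of its level, it is $[d-1/4,d]$ for a clock neuron and $[d-1,d+1]$ for a machine neuron. We now convert all bands to level $0$ coordinates. They lie in $[-1/4,8)$, and the bands of positive level lie above height $2$.

Since $5+5/4-1/64>6$, all bands of level $t+2$ lie above all bands of level $t$. Within one level, a given height lies in a bounded number of bands. Hence every height lies in a bounded number of bands in total.

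Call a pattern \emph{allowed} if it satisfies all the rules and, for some height $h$, it contains every neuron whose band is below $h$ and no neuron whose band is above $h$. There are polynomially many allowed patterns, and we can list them in polynomial time. The empty and full patterns are allowed, because they are in no window. By Propositions~\ref{prop:clock} and~\ref{prop:machine}, all patterns of intended functions are allowed.

Let $B=(-400,400)\times(-1,10^6)$. The \emph{seeds} are the lines carrying an edge over $[-400,400]$ of the intended function of a neuron $[0;m,d]$ with $d\le2$. Let $\Lambda$ be the line through $(-400,\,9\cdot10^5)$ and $(300,\,10^6)$. Apply Proposition~\ref{prop:frame} to $B$, with $L$ consisting of the seeds, $\Lambda$, and the lines bounding $B$. The resulting frame does not depend on the input.

Let $\Omega$ be the set of points of $B$ strictly above all seeds and strictly below $\Lambda$. No other line of $\cA$ meets $B$, so $\Omega$ is a single cell of $\cA$. Let $\omega$ be its codeword in $\scF$. The cell $\Omega$ contains all points of $B$ with $2<H<8$, and all points of $B$ near $(350,10^6)$.

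Let $B_0$ be the pentagon with vertices
\[
(-400,10^6),\quad(-400,9\cdot10^5),\quad(-350,-1),\quad(350,-1),\quad(350,10^6).
\]
Obtain a convex polygon $B_1$ by replacing its last corner with a polygonal chain from $(349,10^6)$ to $(350,10^6-1)$. We give this chain one vertex $v_c\in\Omega$ for each allowed pattern $c$. Choose small disjoint corner triangles $T_c\subset\Omega$ of $B_1$ at the vertices $v_c$.

Given intended functions, let $V_i$ be the part of $B_1$ above the graph of $f_i$, with $T_c$ cut off for every $c$ that omits $i$. This is a convex polygon. We take its interior in the open case and its closure in the closed case. Together with the frame sets, these polygons form the \emph{reference realization}.

The points of $\Omega$ have exactly the codewords $\omega\cup c$ with $c$ allowed, since the pattern $c$ appears in $T_c$. A point outside $\Omega$ either has height at most $2$, and then lies only in program sets of level $0$, or it lies in all program sets or in none. The codewords of points outside $\Omega$ therefore do not depend on the walk. They are defined even if there is no walk, and they can be read off from a fixed finite table. Their program parts satisfy all the rules, since the clock rules hold by Proposition~\ref{prop:clock} and no window of positive level is involved.

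\begin{defn}
The code $\scC(\Phi,N)$ consists of the codewords of the points outside $\Omega$, together with $\omega\cup c$ for all allowed patterns $c$. It has an open and a closed version.
\end{defn}

Both versions can be computed in polynomial time.

\begin{prop}\label{prop:reduction}
If $\Phi$ has a walk of length $N$, then the open version of $\scC(\Phi,N)$ is realized by interiors of convex polygons, and the closed version by convex polygons. Conversely, $\Phi$ has a walk of length $N$ if the open version is open convex in some dimension, or if the closed version is planar closed convex.
\end{prop}

\begin{proof}
If there is a walk, Lemma~\ref{lem:normal}(a) supplies intended functions. The reference realization, viewed in the chart $\E$, then has code $\scC(\Phi,N)$.

Conversely, take a realization $(U_i)$ as in the statement. We may assume that its dimension is at least two, by taking a product with $\R$. Its frame sets realize $\scF$, so Proposition~\ref{prop:frame} gives a map $\varphi$. For each program neuron $i$, the set $\hat V_i=\{z\in B\mid\varphi(z)\in U_i\}$ is convex. If $z\in B$ lies on no line of $L$, then the codeword of $\varphi(z)$ records the correct side of every line of $L$.

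All reference points of $B$ above $\Lambda$ lie in all program sets. Hence $\hat V_i$ contains all points of $B$ above $\Lambda$ that lie on no seed. For $|x|<300$, its fiber over $x$ is therefore an interval reaching the top of $B$. The lower endpoint defines a convex function $\hat f_i$. Every codeword satisfies the rules, so the family $(\hat f_i)$ obeys them.

We claim that the initial functions are the intended ones. Let $i=[0;m,d]$ with $d\le1$. Let $z=(x,y)$ lie on no seed, with $|x|<300$ and $|y-F_{m,d}(x)|<1/2$. Then $z$ is below a seed $(m^*,2)$ with $|m^*-x|\le\eps$. So the codeword of $\varphi(z)$ is that of a reference point $z'=(x',y')$ in $B\setminus\Omega$, on the same side of every seed as $z$.

If $z$ is below the graph of $F_{m,d}$, then so is $z'$, and $i$ is absent from the codeword. If $z$ is above the graph, then so is $z'$, and
\[
-1/4<H(z')<2-(x'-m^*)^2 .
\]
This gives $|x'|<302$. Thus $z'\in V_i$, and $i$ is present. Hence $\hat f_i=F_{m,d}$ on $(-300,300)$, as claimed.

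By Proposition~\ref{prop:clock}, the clock functions are correct on $(-50,50)$. Proposition~\ref{prop:machine} gives a walk of $\Sigma$, and Lemma~\ref{lem:normal}(b) gives a walk of $\Phi$ of length $N$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:complete} and~\ref{thm:gap}]
Membership in $\MA$ is Proposition~\ref{prop:upper}. Given a mixed sentence, Proposition~\ref{prop:walk} produces an equivalent instance $(\Phi,N)$ of the walk problem. Proposition~\ref{prop:reduction}, applied to the two versions of $\scC(\Phi,N)$, gives both hardness statements and Theorem~\ref{thm:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Put $N=2^n$. Using a counter, let $\Phi$ require $x=2$ at time $0$ and $(x')^2=x$ at every step. Let $\scC_n$ be the open version of $\scC(\Phi,N)$. It has size polynomial in $n$. It is realized by interiors of polygons, so it lies below a representable oriented matroid of rank three.

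Suppose that $\scC_n$ lies below $\cM$, and that $\cM$ is represented by half-spaces defined over $K$. Realize $\scC_n$ by intersections of these half-spaces, and follow the proof of Proposition~\ref{prop:reduction}. In the rational plane $\Pi$, each set is bounded by lines defined over $K$, with at most one line for each element of $\cM$. A correct clock function of the last level has at least $N^*\ge2^n$ distinct edges. So $\cM$ has at least $2^n$ elements.

Choose four seeds in general position that meet $B$. The image under $\varphi$ of each such seed $e$ carries an edge of $U_e^+\cap\Pi$, so it is defined over $K$. Thus $\varphi$ is defined over $K$. Each displacement found in Proposition~\ref{prop:machine} is given by an isolated intersection of a rational line with the boundary of a polygon over $K$, so it belongs to $K$.

By Lemma~\ref{lem:normal}(b), the formula $\Phi$ has a walk of length $N$ over $K$. Its final value of $x$ is a root of $T^{2^N}-2$, which is irreducible over $\Q$ by Eisenstein's criterion. Therefore $[K:\Q]\ge2^N=2^{2^n}$.
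\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{The class}
We do not know whether either inclusion in Proposition~\ref{prop:between} is strict. Both are equalities if $\exists\R=\mathsf{NP}$. By Theorem~\ref{thm:complete}, this question about complexity classes is equivalent to one about codes.

\begin{question}
Is planar convexity in $\NEXP$? Is it hard for $\sucR$?
\end{question}

The first part cannot be answered by guessing the minimal polynomial of a generator of the coordinate field and writing it out in full, since Theorem~\ref{thm:matroid} makes its degree doubly exponential. For the second part, the sweep in Section~\ref{sec:walks} shows that only polynomially many real numbers pass through any vertical line.

\subsection{Other kinds of realizations}
The frame of Section~\ref{sec:frames} relies on codewords that occur only along lines and at points. This is why the open and closed versions of our code differ, and why the proof does not cover the non-degenerate realizations of \cite{CGIK}.

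\begin{question}
Is it $\MA$-complete to decide whether a code has a non-degenerate convex realization in the plane? What if the convex sets are not required to be open or closed?
\end{question}

\end{document}
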